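\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Var}{Var}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\pack}{\mathrm{pack}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\BSP}{\mathrm{BSP}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Point-to-set principles without positivity,\\
and dimension at zero Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

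\begin{document}
\maketitle

\begin{abstract}
Dinowitz \cite{Din} proved point-to-set principles for the pressure and the BS
dimension of uniformly continuous potentials, the latter on sets where Birkhoff
sums grow at least linearly. We prove such principles for arbitrary maps,
potentials and subsets of a separable metric space. We also determine how far
the original BS formulas extend: the lower one holds on every set of finite BS
dimension, and the sharp growth threshold for the upper one is $\log n$. As an
application we compute Hausdorff and packing dimension for $C^{1+\alpha}$
conformal maps without critical points, on every set where the derivative grows
faster than all powers of $n$. This includes sets of zero Lyapunov exponent, and
the growth condition is again sharp.
\end{abstract}
\tableofcontents

\section{Introduction}

A point-to-set principle writes the size of a set as the largest information
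content of its points, minimized over oracles. In \cite{Din}, Dinowitz obtained
principles of this form for lower and upper pressure and for lower and upper BS
(Barreira--Schmeling) dimension, and deduced dimension formulas for conformal
maps. The potentials there are uniformly continuous, and the results on BS
dimension assume
\[
\underline u(x):=\liminf_{n\to\infty}\frac{S_nu(x)}{n}>0
\]
at each point of the set. For the geometric potential this rules out every orbit
with zero Lyapunov exponent.

We remove these assumptions. They serve to hide two errors: the oscillation of
$S_nu$ on a Bowen ball, and the $\log n$ bits that specify the time $n$. Once the
errors are visible, covers, packings and upper capacities have to be treated
separately, and each turns out to match its own kind of complexity exactly.
The resulting principles apply at every growth rate, and they lead to dimension
formulas for conformal maps far below exponential expansion.

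\subsection{Weights and orbit complexities}

Unless more is assumed, $(X,d)$ is a separable metric space with a fixed dense
sequence $(x_i)$ of \emph{ideal points}, $T\colon X\to X$ is any map, and
$Z\subset X$ is any nonempty set. We put $d_n(x,y)=\max_{0\le k<n}d(T^kx,T^ky)$
and $B_n(x,\eps)=\{y: d_n(x,y)<\eps\}$. A \emph{weight} is any sequence
$w=(w_n)$ of functions $w_n\colon X\to[0,\infty)$. Given $(w,\eps)$, a
\emph{cell of order $n$} is a nonempty set $V$ of $d_n$-diameter at most $\eps$,
and its \emph{cost} is $\sup_V w_n$. All covers are countable.

\begin{definition}[Small sets]\label{def:small}
With respect to $(w,\eps)$, the set $Z$ is
\begin{itemize}
\item \emph{$\cov$-small} if for every $N$ it has covers of arbitrarily small
total cost by cells of orders at least $N$;
\item \emph{$\pack$-small} if it is a countable union of sets $Y$, each having an
$L<\infty$ such that $\sum_j w_{n_j}(y_j)\le L$ whenever $y_j\in Y$, $n_j\ge L$
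and the balls $B_{n_j}(y_j,\eps)$ are pairwise disjoint;
\item \emph{$\capa$-small} if it is a countable union of sets $Y$, each having an
$L<\infty$ such that for every $n\ge L$ some cover of $Y$ by cells of order $n$
has total cost at most $L$.
\end{itemize}
\end{definition}

These say that $Z$ has zero covering measure, $\sigma$-finite packing measure, or
$\sigma$-finite upper capacity.

A word $\sigma\in\N^n$ \emph{$\eps$-tracks} $x$ if $d(x_{\sigma_k},T^kx)<\eps$
for $0\le k<n$. Let $W_n(x,\eps)$ be the set of such words. For an oracle
$A\subset\N$, let $K^A$ be prefix-free complexity and let $\xi^A$ be the
universal semimeasure on words (Section~\ref{sec:prelim}).

\begin{definition}[Compressible points]\label{def:compressible}
Set
\[
K^A_{\cov}(x,n,\eps)=\min_{\sigma\in W_n(x,\eps)}K^A(\sigma),\qquad
K^A_{\capa}(x,n,\eps)=\min_{\sigma\in W_n(x,\eps)}K^A(\sigma\mid n),
\]
\[
K^A_{\pack}(x,n,\eps)=-\log\sum_{\sigma\in W_n(x,\eps)}\xi^A(\sigma).
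\]
The point $x$ is \emph{$(A,*)$-compressible} for $(w,\eps)$ if the sequence
$K^A_*(x,n,\eps)+\log w_n(x)$ has lower limit $-\infty$ (for $*=\cov$), or is
bounded above (for $*=\pack,\capa$).
\end{definition}

\subsection{Main results}\label{sec:main}

From now on $*$ is any of $\cov,\pack,\capa$. The first theorem concerns a single
weight, and the weight is the same in hypothesis and conclusion.

\begin{thmalpha}[Point-to-set principle for arbitrary weights]\label{thm:A}
Let $w$ be a weight and $\eps>0$.
\begin{enumerate}
\item[(i)] If $Z$ is $*$-small for $(w,\eps)$, there is an oracle $A$ such that
every $x\in Z$ is $(A,*)$-compressible for $(w,5\eps)$.
\item[(ii)] If for some $A$ every $x\in Z$ is $(A,*)$-compressible for
$(w,\eps)$, then $Z$ is $*$-small for $(w,2\eps)$.
\end{enumerate}
\end{thmalpha}

A family of weights $w^{s,\eps}$ has critical values
\[
Q_*(Z)=\sup_{\eps>0}\inf\{s: Z\text{ is $*$-small for }(w^{s,\eps},\eps)\},
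\]
\[
Q^A_*(x)=\sup_{\eps>0}\inf\{s: x\text{ is $(A,*)$-compressible for }
(w^{s,\eps},\eps)\},
\]
where $\inf\emptyset=\infty$. We use two families.

\emph{Pressure.} Let $\Phi=(\varphi_n)$ be any sequence of real functions on $X$,
and let $h$ be a \emph{rate}, meaning a positive sequence tending to infinity.
For $w_n^{s,\eps}=2^{\varphi_n-sh(n)}$, $s\in\R$, we denote the critical values
by $P_*(Z,\Phi,h)$ and $P^A_*(x,\Phi,h)$.

\emph{BS dimension.} A \emph{clock} is any family $U$ of numbers
$U_n(x,\eps)\in(-\infty,\infty]$ that is nondecreasing in $\eps$. For
$w_n^{s,\eps}=2^{-sU_n(\cdot,\eps)}$, $s>0$, we denote the critical values by
$D_*(Z,U)$ and $D^A_*(x,U)$.

Since $h(n)$ and $K^A_{\cov}(x,n,\eps)$ tend to infinity, the definitions give
\[
P^A_{\cov}(x,\Phi,h)=\sup_{\eps}\liminf_{n\to\infty}
\frac{K^A_{\cov}(x,n,\eps)+\varphi_n(x)}{h(n)},\qquad
D^A_{\cov}(x,U)=\sup_{\eps}\liminf_{n\to\infty}
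\frac{K^A_{\cov}(x,n,\eps)}{U_n(x,\eps)}.
\]
Here and below, a complexity divided by a nonpositive number is read as
$+\infty$. For $\pack$ and $\capa$ the same formulas hold with $\limsup$, provided
in the second that $U_n(x,\eps)\to\infty$.

\begin{thmalpha}[Point-to-set principles for pressure and BS dimension]\label{thm:B}
For all $Z,\Phi,h$ and $U$,
\[
P_*(Z,\Phi,h)=\min_{A\subset\N}\sup_{x\in Z}P^A_*(x,\Phi,h),\qquad
D_*(Z,U)=\min_{A\subset\N}\sup_{x\in Z}D^A_*(x,U),
\]
and the minima are attained on an upper cone of oracles.
\end{thmalpha}

A potential $u\colon X\to\R$ gives two clocks: $S=(S_nu(x))$, and
$S^\sharp=(u(x,n,\eps))$, where $u(x,n,\eps)=\sup_{B_n(x,\eps)}S_nu$. We write
\[
\dim_{\BS}(Z,u)=D_{\cov}(Z,S^\sharp),\quad
\Dim_{\BS}(Z,u)=D_{\capa}(Z,S^\sharp),\quad
\dim_{\BSP}(Z,u)=D_{\pack}(Z,S^\sharp).
\]
Under the hypotheses of \cite{Din} these are the lower, upper and packing BS
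dimensions of that paper, and its two pressures are $P_{\cov}$ and $P_{\capa}$
with $\varphi_n=S_n\varphi$ and $h(n)=n$ (Appendix~\ref{app}).

The pointwise BS dimensions of \cite{Din} use single ideal points instead of
words:
\[
\dim^A_{\BS}(x,u)=\sup_\eps\liminf_{n\to\infty}\inf_{x_i\in B_n(x,\eps)}
\frac{K^A(i)}{S_nu(x_i)},\qquad
\Dim^A_{\BS}(x,u)=\sup_\eps\limsup_{n\to\infty}\inf_{x_i\in B_n(x,\eps)}
\frac{K^A(i)}{S_nu(x_i)}.
\]
The next theorem says how far \cite[Theorem~B]{Din} extends if these are kept.

\begin{thmalpha}[The range of the ideal-point formulas]\label{thm:C}
Let $T$ and $u$ be continuous.
\begin{enumerate}
\item[(i)] If $\dim_{\BS}(\{x\},u)<\infty$ for every $x\in Z$, for instance if
$\sup_nS_nu(x)=\infty$ on $Z$, then
\[
\dim_{\BS}(Z,u)=\min_{A}\sup_{x\in Z}\dim^A_{\BS}(x,u).
\]
\item[(ii)] If $\liminf_n S_nu(x)/\log n\ge\gamma$ on $Z$, where
$0<\gamma\le\infty$, then
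\[
\Dim_{\BS}(Z,u)\le\dim_{\BSP}(Z,u)\le\sup_{x\in Z}\Dim^A_{\BS}(x,u)
\le\Dim_{\BS}(Z,u)+\frac1\gamma.
\]
The middle inequality holds for every $A$, and the last on an upper cone. Hence
$\Dim_{\BS}(Z,u)=\min_A\sup_{x\in Z}\Dim^A_{\BS}(x,u)$ whenever
$S_nu/\log n\to\infty$ on $Z$.
\item[(iii)] For every $\gamma\in(0,\infty)$ there are a locally constant $u$ on
the full $3$-shift and a compact set $Z$ as in (ii) with $\Dim_{\BS}(Z,u)=0$ and
$\dim_{\BSP}(Z,u)=1/\gamma$.
\end{enumerate}
\end{thmalpha}

The hypothesis in (i) cannot be dropped: if $x$ is an ideal point with
$S_nu(x)=1$ for all $n\geq 1$, then $\dim_{\BS}(\{x\},u)=\infty$ while
$\dim^A_{\BS}(x,u)<\infty$. By (iii), at logarithmic growth both the upper formula
of \cite{Din} and the equality of packing and upper capacity fail. This is why
Theorem~\ref{thm:B} needs three complexities.

Bowen's equation holds at every rate, with no upper bound on the sums.

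\begin{thmalpha}[Bowen's equation at any rate]\label{thm:D}
Let $U=(U_n)$ be real functions on $X$ and $h$ a rate, with
$\liminf_nU_n(x)/h(n)>0$ for every $x\in Z$. Then
\[
D_*(Z,U)=\inf\{s>0: P_*(Z,-sU,h)\le0\}.
\]
If $U_n/h(n)\to\lambda\in(0,\infty)$ on $Z$, then $D_*(Z,U)=P_*(Z,0,h)/\lambda$.
\end{thmalpha}

Our last result is geometric. Call $T$ \emph{conformal} with potential
$u\colon X\to\R$ if $T$ and $u$ are uniformly continuous and
\[
\omega(\delta):=\sup_{0<d(x,y)\le\delta}
\Bigl|\log\frac{d(Tx,Ty)}{d(x,y)}-u(x)\Bigr|\longrightarrow0
\qquad(\delta\to0).
\]
This includes the conformal systems of \cite{Din}. As there, critical points are
excluded. Put
\[
g(n)=\log n+\inf_{0<\delta\le1}\bigl(n\,\omega(\delta)+\log(1/\delta)\bigr),
\qquad M_n(x)=\max_{0\le k\le n}S_ku(x),
\]
and regard $M=(M_n)$ as a clock. Always $g(n)=o(n)$. In the $C^{1+\alpha}$ case,
where $\omega(\delta)=O(\delta^\alpha)$, we have $g(n)=O(\log n)$. Call $X$
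\emph{finite-dimensional} if there are $r_0,C,q>0$ such that, for each
$\rho\in(0,1)$, every ball of radius $r_0$ is covered by at most $C\rho^{-q}$ sets
of diameter at most $\rho$. Subsets of Euclidean spaces and of compact Riemannian
manifolds are finite-dimensional.

\begin{thmalpha}[Dimension for slowly expanding conformal systems]\label{thm:E}
Let $T$ be conformal, and assume one of the following:
\begin{enumerate}
\item[(a)] $\liminf_nM_n(x)/n>0$ for every $x\in Z$;
\item[(b)] $X$ is finite-dimensional and $M_n(x)/g(n)\to\infty$ for every
$x\in Z$.
\end{enumerate}
Then
\[
\dim_H(Z)=D_{\cov}(Z,S)=D_{\cov}(Z,M),\qquad
\dim_P(Z)=D_{\pack}(Z,M)=D_{\capa}(Z,M).
\]
\end{thmalpha}

For example, let $T$ be a $C^{1+\alpha}$ conformal map of a compact manifold
without critical points. Suppose that $S_nu/h(n)\to\lambda\in(0,\infty)$ on $Z$,
with $h$ nondecreasing and $h(n)/\log n\to\infty$. Then
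\[
\dim_H(Z)=P_{\cov}(Z,0,h)/\lambda,\qquad \dim_P(Z)=P_{\pack}(Z,0,h)/\lambda.
\]
So dimension is still entropy divided by exponent at rates such as $\sqrt n$ or
$(\log n)^2$, which arise for maps with a neutral fixed point.

Theorem~E of \cite{Din} assumes $\underline u>0$ and three further conditions:
$\limsup_n S_nu(x)/n<\infty$; $u(T^nx)=o(n)$; and tempered contraction, which is
equivalent to $M_n(x)-S_nu(x)=o(n)$. Case (a) already gives the following.

\begin{corollary}\label{cor:positive}
If $T$ is conformal and $\underline u>0$ on $Z$, then
$\dim_H(Z)=\dim_{\BS}(Z,u)$. If the points of $Z$ also have tempered contraction,
then $\dim_P(Z)=\Dim_{\BS}(Z,u)$.
\end{corollary}

Section~\ref{sec:sharp} shows that these statements are sharp. When $M_n$ is only
of the order of $g(n)$, the dimension of $Z$ is not determined by the topological
system together with $u$. In (b) one can neither drop finite-dimensionality nor
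replace $S$ by $S^\sharp$. The packing half of Corollary~\ref{cor:positive} fails
in general without tempered contraction.

\subsection{Context and related work}

The point-to-set principle is due to J.~Lutz and N.~Lutz \cite{LL}. With
Mayordomo they extended it to separable metric spaces and to gauge families
satisfying growth conditions \cite{LLM}, and our pointwise critical values are
modelled on theirs. Miyabe \cite{Miy} gives a coding form in $\R^n$, including a
description of Hausdorff null sets. Orbit complexity through tracking words, and
its relation to Bowen entropy, come from Galatolo, Hoyrup and Rojas \cite{GHR}.
The closest work to ours is \cite{Din}. We follow its method of proving
identities at points and then minimizing over oracles.

The covering and capacity cases of Theorem~\ref{thm:A} are the usual coding
argument, applied to suitable definitions. Packings are handled in
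\cite{LLM,Din,Miy} by reduction to upper capacities, which
Theorem~\ref{thm:C}(iii) rules out here. We construct a semimeasure directly,
adapting the local ratio method from scheduling theory \cite{BBFNS}. On sequence
spaces, semimeasures (equivalently, supergales) were used for packing dimension
in \cite{AHLM} and for exact Hausdorff gauges in \cite{Sta}.

BS dimension was introduced in \cite{BS} and extended to certain potentials of
variable sign in \cite{Cli14}. The packing versions of entropy and BS dimension
come from \cite{FH,WC}, and entropy of subsets at general rates is studied in
\cite{ZP}. Climenhaga \cite{Cli11} proved Bowen's equation for arbitrary sets with
positive lower exponent and tempered contraction. For weakly chaotic maps,
Galatolo \cite{Gal} bounded orbit complexity using dimension and the inner and
outer radii of Bowen balls. In Theorem~\ref{thm:E}(b) the derivative need not
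control the outer radius. We instead locate one point of the orbit more
precisely and pull back from there, in the spirit of hyperbolic times \cite{ABV}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} lists the standard facts we use.
Section~\ref{sec:pts} proves Theorems~\ref{thm:A}--\ref{thm:C}.
Section~\ref{sec:bowen} proves Theorems~\ref{thm:D} and~\ref{thm:E} and gives the
conformal counterexamples. The appendix matches our definitions with those of
\cite{Din}.

\subsection{Notation}

Logarithms are to base $2$. We write $S_nu=\sum_{k<n}u\circ T^k$, so that
$S_0u=0$, and $\Var(u,\eps)=\sup\{|u(x)-u(y)|:d(x,y)\le\eps\}$. Packing dimension
$\dim_P$ is the radius-based one, that is, modified upper box dimension.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kolmogorov complexity and semimeasures}

We refer to \cite[Chapters~3 and~4]{LV} for this material. A \emph{semimeasure}
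is a function $\nu$ from finite words over $\N$ to $[0,\infty)$ with
$\nu(\sigma)\ge\sum_i\nu(\sigma i)$. Its sum over any prefix-free set of words is
at most $\nu(\emptyset)$. Among the semimeasures that are lower semicomputable in
$A$ and have $\nu(\emptyset)\le1$ there is one, $\xi^A$, which dominates each of
the others up to a constant factor. Kraft's inequality gives
$\sum_\sigma2^{-K^A(\sigma)}\le1$ and $\sum_\sigma2^{-K^A(\sigma\mid n)}\le1$.
The standard comparisons between the complexities give
\begin{equation}\label{eq:compare}
K^A_{\capa},\,K^A_{\pack}\le K^A_{\cov}+O(1),\qquad
K^A_{\cov}\le K^A_{\capa}+2\log n+O(1),
\end{equation}
all evaluated at $(x,n,\eps)$.

\begin{lemma}[Coding]\label{lem:coding}
Let $m\ge0$ be a function on words (or, in (1), on $\N$), and let $A$ compute its
values. The following hold with constants independent of $\sigma$.
\begin{enumerate}
\item[(1)] If $\sum_\sigma m(\sigma)<\infty$, then
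$K^A(\sigma)\le-\log m(\sigma)+O(1)$.
\item[(2)] If $\sup_n\sum_{|\sigma|=n}m(\sigma)<\infty$, then
$K^A(\sigma\mid|\sigma|)\le-\log m(\sigma)+O(1)$.
\item[(3)] If $m$ is a semimeasure, then
$-\log\xi^A(\sigma)\le-\log m(\sigma)+O(1)$.
\end{enumerate}
\end{lemma}

After dividing $m$ by a constant, these are the coding theorem, its conditional
form, and the universality of $\xi^A$.

\subsection{Oracles}\label{sec:oracles}

An \emph{upper cone} is the set of all oracles that compute a given one. If $B$
computes $A$, each complexity relative to $B$ is at most the one relative to $A$
plus a constant. Compressibility therefore passes to stronger oracles, and
countably many requirements can be met at once by taking a join.

Any function $F$ between countable sets of finite data is computable from some
oracle, and on the cone above it $K^A(F(a))\le K^A(a)+O(1)$. We use this for
functions defined by arbitrary choices, made once and independently of the point
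being described.

Finally, put $\kappa^A_x(t)=\min\{K^A(i): d(x_i,x)<2^{-t}\}$, and let $\dim^A(x)$
and $\Dim^A(x)$ be the lower and upper limits of $\kappa^A_x(t)/t$ as
$t\to\infty$. By \cite{LLM}, for every nonempty subset $Z$ of a separable metric
space,
\begin{equation}\label{eq:LLM}
\dim_H(Z)=\min_A\sup_{x\in Z}\dim^A(x),\qquad
\dim_P(Z)=\min_A\sup_{x\in Z}\Dim^A(x).
\end{equation}
These minima are also attained on an upper cone.

\section{The point-to-set principles}\label{sec:pts}

\subsection{Covers and upper capacities}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $\cov$ and $\capa$]
(i) Assign to each cell $V$ of order $n$ a word $\sigma(V)\in\N^n$ that
$\eps$-tracks one of its points. This word $2\eps$-tracks every point of $V$.

Let $Z$ be $\cov$-small. For each $k\geq1$ take a cover $\mathcal V_k$ by cells of
orders at least $k$ with total cost at most $4^{-k}$, and set
\[
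m(\sigma)=\sum_k2^k\sum_{V\in\mathcal V_k,\ \sigma(V)=\sigma}
\operatorname{cost}(V).
\]
This function is summable. Let $A$ compute it. If $x\in V\in\mathcal V_k$ and $V$
has order $n$, Lemma~\ref{lem:coding}(1) gives
$K^A_{\cov}(x,n,2\eps)+\log w_n(x)\le-k+O(1)$. So each $x\in Z$ is compressible at
scale $2\eps$, and hence at scale $5\eps$.

Let $Z$ be $\capa$-small, and let $Y$ and $L$ be as in
Definition~\ref{def:small}. For $|\sigma|=n\ge L$, let $m(\sigma)$ be the total
cost of the cells $V$ with $\sigma(V)=\sigma$ in the cover of order $n$. Put $m=0$
on shorter words. By Lemma~\ref{lem:coding}(2),
$K^A_{\capa}(x,n,2\eps)+\log w_n(x)\le O(1)$ for $x\in Y$ and $n\ge L$. Now join
the oracles of the countably many sets $Y$.

(ii) For $\cov$, fix $\eta>0$ and $N$. For $|\sigma|=n\ge N$ let
\[
V_\sigma=\{x:\sigma\in W_n(x,\eps),\ w_n(x)\le\eta\,2^{-K^A(\sigma)}\}.
\]
These sets cover $Z$ and have $d_n$-diameter at most $2\eps$. By Kraft's
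inequality their total cost is at most $\eta$.

For $\capa$, let $Y_L$ consist of the $x\in Z$ with
$w_n(x)\le L\,2^{-K^A_{\capa}(x,n,\eps)}$ for all $n\ge L$. Then
$Z=\bigcup_{L\in\N}Y_L$. For fixed $n\ge L$, the sets
$\{x:\sigma\in W_n(x,\eps),\ w_n(x)\le L\,2^{-K^A(\sigma\mid n)}\}$ with
$\sigma\in\N^n$ cover $Y_L$ at total cost at most $L$.
\end{proof}

\subsection{Packings}

We must turn a bound on all packings into one semimeasure that is large on all
balls. We start with finitely many balls.

\begin{lemma}\label{lem:ratio}
Let $F$ be a finite set of pairs $(y,n)$ and let $c\colon F\to\R$. There are a
finitely supported measure $\mu$ on $X$ and a subset $G\subset F$, whose balls
$B_n(y,\eps)$ are pairwise disjoint, such that
\[
\mu(X)\le\sum_{G}c,\qquad
\mu(B_n(y,2\eps))\ge c(y,n)\quad\text{for all }(y,n)\in F.
\]
\end{lemma}

\begin{proof}
We induct on $|F|$, taking $\mu=0$ when $F$ is empty. A pair with $c\le0$ can be
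deleted, so assume $c>0$. Choose $b=(z,m)\in F$ with $m$ largest, and put
$a=c(b)$. Let $F_b$ be the set of pairs whose $\eps$-ball meets $B_m(z,\eps)$. For
$(y,n)\in F_b$ we have $n\le m$, and hence $z\in B_n(y,2\eps)$.

Apply the inductive hypothesis to $F\setminus\{b\}$ and
$c'=c-a\mathbf 1_{F_b}$, obtaining $\mu'$ and $G'$. The measure
$\mu=\mu'+a\delta_z$ satisfies all the lower bounds. If $G'$ meets $F_b$, take
$G=G'$. Otherwise take $G=G'\cup\{b\}$, whose balls are still disjoint. In both
cases $\sum_Gc\ge\sum_{G'}c'+a\ge\mu(X)$.
\end{proof}

Since $X$ need not be compact, these measures may lose their mass as $F$ grows.
We prevent this by coding orbits so that each ball uses only finitely many words.

\begin{lemma}\label{lem:semimeasure}
Let $Y$ and $L$ be as in the definition of $\pack$-small. There is a semimeasure
$\nu$ with $\nu(\emptyset)\le L$ and
\[
\sum_{\sigma\in W_n(y,5\eps)}\nu(\sigma)\ge w_n(y)
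\qquad(y\in Y,\ n\ge L).
\]
\end{lemma}

\begin{proof}
Let $\pi(z)$ be the least $i$ with $d(x_i,z)<3\eps$, and put
$\pi_n(z)=(\pi(T^kz))_{k<n}$. The set $E(y,n)=\pi_n(B_n(y,2\eps))$ is contained in
$W_n(y,5\eps)$. It is also finite. Indeed, fix $\tau\in W_n(y,\eps)$. For
$z\in B_n(y,2\eps)$ and $k<n$ we have $d(x_{\tau_k},T^kz)<3\eps$, so
$\pi(T^kz)\le\tau_k$.

The semimeasures with $\nu(\emptyset)\le L$ form a compact set in the topology of
pointwise convergence. This is because they take values in $[0,L]$ and are defined
by the closed conditions $\nu(\sigma)\ge\sum_{i\le I}\nu(\sigma i)$, $I\in\N$. As
$E(y,n)$ is finite, the condition
\begin{equation}\label{eq:closed}
\sum_{\sigma\in E(y,n)}\nu(\sigma)\ge w_n(y)
\end{equation}
is closed as well. Given finitely many pairs $(y,n)$ with $y\in Y$ and $n\geq L$,
apply Lemma~\ref{lem:ratio} with $c(y,n)=w_n(y)$. Then $\mu(X)\le L$, and the
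semimeasure $\nu(\sigma)=\mu\{z:\pi_{|\sigma|}(z)=\sigma\}$ satisfies
\eqref{eq:closed} for these pairs. By compactness, one semimeasure satisfies
\eqref{eq:closed} for all pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $\pack$]
For (i), apply Lemmas~\ref{lem:semimeasure} and~\ref{lem:coding}(3) to each set
$Y$, and join the oracles.

For (ii), let $Y_L$ consist of the $y\in Z$ with
$w_n(y)\le L\sum_{\sigma\in W_n(y,\eps)}\xi^A(\sigma)$ for all $n\ge L$. Then
$Z=\bigcup_{L\in\N}Y_L$. If a word of $W_n(y,\eps)$ is a prefix of, or equal to, a
word of $W_m(z,\eps)$, then $z\in B_n(y,2\eps)$. So when the balls
$B_{n_j}(y_j,2\eps)$ are pairwise disjoint, the sets $W_{n_j}(y_j,\eps)$ are
pairwise disjoint and their union is prefix-free. If also $y_j\in Y_L$ and
$n_j\ge L$, it follows that $\sum_jw_{n_j}(y_j)\le L\,\xi^A(\emptyset)\le L$.
\end{proof}

\subsection{Pressure and BS dimension}

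In both families of Section~\ref{sec:main}, smallness and compressibility persist
when $s$ is increased to $s'$. For pressure this is clear. For a clock it follows
from $\sum c_j^{s'/s}\le(\sum c_j)^{s'/s}$ and from $K-s'U\le(s'/s)(K-sU)$, valid
for $c_j,K\ge0$. Note also that $w^{s,\eps}$ is nonincreasing in $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $A$ be any oracle, let $s>\sup_{x\in Z}Q^A_*(x)$, and let $\eps>0$. Every
$x\in Z$ is compressible for $(w^{s,\eps},\eps)$. By Theorem~\ref{thm:A}(ii), $Z$
is small for $(w^{s,\eps},2\eps)$, and hence for $(w^{s,2\eps},2\eps)$. Therefore
$Q_*(Z)\le\sup_{x\in Z}Q^A_*(x)$.

Conversely, let $s>Q_*(Z)$ and $\eps>0$ be rational. Theorem~\ref{thm:A}(i) gives
an oracle for which every $x\in Z$ is compressible for $(w^{s,\eps},5\eps)$, and
hence for $(w^{s,\eps'},\eps')$ whenever $\eps'\ge5\eps$. If $A$ computes all
these oracles, then $\sup_{x\in Z}Q^A_*(x)\le Q_*(Z)$.
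\end{proof}

\begin{lemma}\label{lem:cap-pack}
For every clock, $D_{\capa}(Z,U)\le D_{\pack}(Z,U)$. Equality holds if
$U_n(x,\eps)/\log n\to\infty$ for all $x\in Z$ and $\eps>0$.
\end{lemma}

\begin{proof}
Let $Y$ and $L$ be as in the definition of $\pack$-small, and fix $n\ge L$. Then
$w_n\le L$ on $Y$. Go through the classes
$\{y\in Y:2^{-j-1}L<w_n(y)\le2^{-j}L\}$ for $j=0,1,\dots$, and then the class
$\{y\in Y:w_n(y)=0\}$. At each step enlarge a disjoint family of balls
$B_n(y,\eps)$ maximally, using centres in the current class. The final family is
countable, since no word $\eps/2$-tracks two of its centres.

Each $x\in Y$ has $d_n(x,y)<2\eps$ and $w_n(x)\le2w_n(y)$ for some chosen centre
$y$. Grouping the points of $Y$ by centre gives a cover by cells at scale $4\eps$
of total cost at most $2L$. This proves the inequality. Under the growth
hypothesis, \eqref{eq:compare} gives $D^A_{\pack}(x,U)\le D^A_{\capa}(x,U)$ on
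$Z$, and Theorem~\ref{thm:B} gives equality.
\end{proof}

\subsection{The ideal-point formulas}

In this subsection $T$ and $u$ are continuous. By Lemma~\ref{lem:defs}(1) we may
compute $\dim_{\BS}$ and $\Dim_{\BS}$ with covers by balls $B_n(y,\eps)$ of cost
$2^{-su(y,n,\eps)}$. Such a ball is open, so $u(y,n,\eps)$ is the supremum of
$S_nu$ over its ideal points.

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Let $s>\dim_{\BS}(Z,u)$ and $\eps>0$ be rational. For each $k\geq1$ cover $Z$ by
balls of orders at least $k$ with total cost less than $4^{-k}$. Choose an ideal
point $x_i$ in each ball so that the numbers $2^{-sS_nu(x_i)}$, with $n$ the order
of the ball, still sum to less than $4^{-k}$. Let $m(i)$ be the sum of
$2^k2^{-sS_nu(x_i)}$ over all $k$ and all balls for which $i$ was chosen. By
Lemma~\ref{lem:coding}(1), on an upper cone the points chosen for the $k$th cover
satisfy
\[
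K^A(i)\le sS_nu(x_i)-k+O(1)<sS_nu(x_i)
\]
once $k$ is large. Each $x\in Z$ has such a point in $B_n(x,2\eps)$ for some
$n\ge k$. Joining over $s$ and $\eps$ gives an oracle with
$\sup_{x\in Z}\dim^A_{\BS}(x,u)\le\dim_{\BS}(Z,u)$.

Now let $A$ be arbitrary, let $s>\sup_{x\in Z}\dim^A_{\BS}(x,u)$, and fix
$\eps>0$. Since $\dim_{\BS}(\{x\},u)<\infty$, we have
$\limsup_nu(x,n,\eps)=\infty$ for each $x\in Z$. Put
$Z_i=Z\cap\bigcap_nB_n(x_i,\eps)$. If $x\in Z_i$, then $B_n(x_i,2\eps)$ contains
both $Z_i$ and $B_n(x,\eps)$. So $Z_i$ is covered by a single ball of radius
$2\eps$, of arbitrarily large order and arbitrarily small cost.

It remains to cover $Z'=Z\setminus\bigcup_iZ_i$. Fix $N$. For $i\ge N$, let $n(i)$
be the least $n\ge N$ with $K^A(i)<sS_nu(x_i)$, if there is one. Let $x\in Z'$.
For infinitely many $n$, some $x_i\in B_n(x,\eps)$ satisfies this inequality, and
each index $i$ occurs for only finitely many $n$. We can thus take $n,i\ge N$, and
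then $x\in B_n(x_i,\eps)\subset B_{n(i)}(x_i,2\eps)$. So the balls
$B_{n(i)}(x_i,2\eps)$ cover $Z'$. Their total cost is at most
$\sum_{i\ge N}2^{-K^A(i)}$, which tends to $0$. Combining the covers of $Z'$ and
of the sets $Z_i$ gives $\dim_{\BS}(Z,u)\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
The first inequality is Lemma~\ref{lem:cap-pack}.

For the second, let $s>\sup_{x\in Z}\Dim^A_{\BS}(x,u)$ and $\eps>0$. Let $Y_L$
consist of the $y\in Z$ such that, for every $n\ge L$, some $x_i\in B_n(y,\eps)$
has $K^A(i)<sS_nu(x_i)$. These sets exhaust $Z$. For such an index,
$2^{-su(y,n,\eps)}\le2^{-K^A(i)}$. Disjoint balls give distinct indices, so the
packing sums on $Y_L$ are at most $1$.

For the third, fix rationals $s>\Dim_{\BS}(Z,u)$, $t>1/\gamma$ and $\eps>0$, and
choose $\theta\in(1,t\gamma)$. Split $Z$ into countably many sets $Y$, each with an
$L\geq2$ such that for all $n\ge L$:
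\begin{itemize}
\item $tS_nu>\theta\log n$ on $Y$;
\item $Y$ has a cover by balls $B_n(y,\eps)$ meeting $Y$, of total cost less than
$L$.
\end{itemize}
In each ball of the $n$th cover choose an ideal point with
$tS_nu(x_i)>\theta\log n$, in such a way that $\sum2^{-sS_nu(x_i)}<L$. Summing over
all $n\ge L$ and all balls,
\[
\sum2^{-(s+t)S_nu(x_i)}\le L\sum_nn^{-\theta}<\infty.
\]
By Lemma~\ref{lem:coding}(1), on an upper cone the chosen points satisfy
$K^A(i)\le(s+t)S_nu(x_i)+O(1)$. Each $x\in Y$ has a chosen point in $B_n(x,2\eps)$
for every $n\ge L$, and $S_nu(x_i)\to\infty$ along these points. Joining over
$Y,s,t$ and $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
Let $T$ be the shift on $\{-1,0,1\}^{\N}$. Let $d(y,z)=2^{-n}$, where $n$ is the
length of the longest common prefix, and let $u(y)=\gamma y_0$. View $y$ as a path
with height $y_0+\dots+y_{n-1}$ at time $n$. Put $L_0=0$ and $L_k=(k+1)!$ for
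$k\geq1$.

The paths in $Z$ are built in stages. In stage $k\ge1$ the path first climbs by
unit steps from height $L_{k-1}^2$ to height $L_k^2$. Then come $2^{L_k}$ slots,
each of length $2L_k^2$. In one freely chosen slot the path descends to height
$L_k$, returns at once to $L_k^2$, and stays there. In the other slots it is
constant. The set $Z$ is compact.

Stage $k$ ends at time $2^{(1+o(1))L_k}$, so during its slots the height is at
least $(1-o(1))\log n$. For large $k$ the initial climb starts above $\log n$ and
stays above it. Hence $\liminf_nS_nu/\log n\ge\gamma$ on $Z$.

There are at most $4^{L_k}$ choices in the first $k$ stages. Consider the prefixes
of length $n$ of points of $Z$, with $n$ in stage $k$. During the climb there are
at most $4^{L_{k-1}}$ of them, of height at least $L_{k-1}^2$. During a slot, at
most $4^{L_{k-1}}$ have height below $L_k^2$, and these have height at least
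$L_k$. So the sum of $2^{-sS_nu}$ over all these prefixes is at most
\[
4^{L_{k-1}}2^{-s\gamma L_{k-1}^2}+4^{L_{k-1}}2^{-s\gamma L_k}
+4^{L_k}2^{-s\gamma L_k^2},
\]
which tends to $0$ for every $s>0$. For fixed $\eps\le1$, each $n$-cylinder is a
union of boundedly many balls $B_n(y,\eps)$. Thus $\Dim_{\BS}(Z,u)=0$.

Suppose $Z$ is written as a countable union. By Baire's theorem one member $Y$ is
dense in a nonempty relatively open subset of $Z$. For all large $k$, each of the
$2^{L_k}$ slots of stage $k$ is then chosen by some point of $Y$. Take one such
point per slot, and cut it off at the bottom of its dip. The resulting cylinders
are Bowen balls of radius $1$. They are pairwise disjoint, because when one path
reaches its bottom the others are at height $L_k^2$. Their total weight is
$2^{(1-s\gamma)L_k}$, which is unbounded for $s<1/\gamma$. Hence
$\dim_{\BSP}(Z,u)\ge1/\gamma$, and (ii) gives equality.
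\end{proof}

\section{Bowen's equation and dimension theory for slowly expanding systems}
\label{sec:bowen}

\subsection{Bowen's equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For $x\in Z$ and large $n$, writing $K=K^A_*(x,n,\eps)$, we have
\[
\frac{K-sU_n(x)}{h(n)}=\Bigl(\frac{K}{U_n(x)}-s\Bigr)\frac{U_n(x)}{h(n)},
\]
and the last factor is bounded below by a positive constant. Therefore
$D^A_*(x,U)<s$ implies $P^A_*(x,-sU,h)\le0$, and $D^A_*(x,U)>s$ implies
$P^A_*(x,-sU,h)>0$. For a given $s$, take an oracle that attains both minima in
Theorem~\ref{thm:B}. It shows that $P_*(Z,-sU,h)\le0$ when $s>D_*(Z,U)$, and that
$P_*(Z,-sU,h)>0$ when $0<s<D_*(Z,U)$. This is the first claim. Under the
hypothesis of the second, $D^A_*(x,U)=P^A_*(x,0,h)/\lambda$ on $Z$, and
Theorem~\ref{thm:B} applies again.
\end{proof}

\subsection{Hausdorff and packing dimension}

Fix a point $x$ satisfying (a) or (b) of Theorem~\ref{thm:E}. Abbreviate
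\[
S_k=S_ku(x),\quad M_n=M_n(x),\quad \kappa(t)=\kappa^A_x(t),\quad
k_n(\eps)=K^A_{\cov}(x,n,\eps).
\]
Since $g(n)=o(n)$ and $g(n)\le2g(n-1)+1$, in both cases
\begin{equation}\label{eq:gsmall}
\log n\le g(n)=o(M_{n-1}).
\end{equation}
Scales $\eps$ are rational. The oracle $A$ ranges over a cone on which the
countably many choice functions below are computable
(Section~\ref{sec:oracles}). This cone does not depend on $x$.

Truncating a word gives
\begin{equation}\label{eq:truncate}
k_m(\eps)\le k_n(\eps)+O(\log n)\qquad(m\le n).
\end{equation}
Given $\eps$, uniform continuity provides $\eps'$ such that $d_n<2\eps'$ implies
$d_{n+2}<\eps/2$ for every $n\geq1$. From a word of $W_n(x,\eps')$, pass to a chosen
point that it $\eps'$-tracks, and then to a longer word that $\eps/2$-tracks that
point. This gives
\begin{equation}\label{eq:extend}
k_{n+1}(\eps),\,k_{n+2}(\eps)\le k_n(\eps')+O(1).
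\end{equation}

\begin{lemma}[Complexity comparison]\label{lem:comparison}
Let $0<\eta<1$. For every sufficiently small $\eps$ and all large $n$,
\begin{align}
k_{n+1}(\eps)&\le\kappa(t)+O(\log n)
&&\text{if } t\ge(1+\eta)M_n,\label{eq:forward}\\
\kappa(t)&\le k_{n+1}(\eps)+O(g(n)+\log t)
&&\text{if } 2\le t\le(1-\eta)M_n.\label{eq:backward}
\end{align}
\end{lemma}

\begin{proof}
Take $\eps\le1/4$ with $\omega(2\eps)\le1$. In case (a) require also that
$\omega(2\eps)<\eta\liminf_nM_n/n$, and in case (b) that $\eps\le r_0$. For $n\ge2$
choose $\delta_n\in(0,1]$ with $n\omega(\delta_n)+\log(1/\delta_n)\le g(n)$. For a
second point $y$ write $\Delta_k=d(T^kx,T^ky)$. If $\Delta_k\le\delta$ and
$\omega(\delta)<\infty$, then
\begin{equation}\label{eq:step}
\Delta_k\,2^{u(T^kx)-\omega(\delta)}\le\Delta_{k+1}
\le\Delta_k\,2^{u(T^kx)+\omega(\delta)}.
\end{equation}

\emph{Proof of \eqref{eq:forward}.} Let $\delta=\eps/2$ in case (a), and
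$\delta=\min(\delta_n,\eps/2)$ in case (b). For large $n$ we have
$n\omega(\delta)+\log(1/\delta)\le\eta M_n$. Let $y=x_i$ realize $\kappa(t)$. Then
$\Delta_0<2^{-t}\le\delta\,2^{-M_n-n\omega(\delta)}$, and induction with
\eqref{eq:step} gives
\[
\Delta_k\le\Delta_0\,2^{S_k+k\omega(\delta)}<\delta\le\eps/2
\qquad(0\le k\le n).
\]
The pair $(i,n)$ determines a chosen word of $W_{n+1}(x_i,\eps/2)$, and this word
$\eps$-tracks $x$.

\emph{Proof of \eqref{eq:backward}.} Let $\sigma$ realize $k_{n+1}(\eps)$, and
choose $m\le n$ with $S_m=M_n$. It suffices to specify, by $\sigma$ and $O(g(n))$
further bits, a point $y$ with $\Delta_0\le2^{-t-1}$. Another $O(\log t)$ bits then
specify an ideal point at distance less than $2^{-\lceil t\rceil-1}$ from $y$.

In case (a), let $y$ be a chosen point that is $\eps$-tracked by $\sigma$. Then
$\Delta_k<2\eps$ for $k\le n$. For large $n$, \eqref{eq:step} gives
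$\Delta_0\le2\eps\,2^{-M_n+n\omega(2\eps)}\le2^{-t-1}$.

In case (b), put $\rho_n=2^{-g(n)-1}$. For each $i$ and $n$ fix a numbered cover of
the ball of radius $r_0$ about $x_i$ by at most $C\rho_n^{-q}$ sets of diameter at
most $\rho_n$. Record $m$, and the number of a set containing $T^mx$ in the cover
for $i=\sigma_m$. This takes $O(g(n))$ bits. Let $y$ be a point, chosen as a
function of these data and $\sigma$, that is $\eps$-tracked by $\sigma$ and has
$T^my$ in the recorded set. Such points exist, as $x$ is one. Then $\Delta_k<2\eps$
for $k\le m$, and $\Delta_m\le\rho_n$. We claim that
\begin{equation}\label{eq:pullback}
\Delta_k\le\rho_n\,2^{S_k-S_m+(m-k)\omega(\delta_n)}\qquad(0\le k\le m).
\end{equation}
This holds for $k=m$. Suppose it holds for $k+1$. Using \eqref{eq:step} with
$\delta=2\eps$, and then $S_k\le S_m$, we get
\[
\Delta_k\le2^{1-u(T^kx)}\Delta_{k+1}
\le2\rho_n\,2^{S_k-S_m+n\omega(\delta_n)}
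\le2^{-g(n)+n\omega(\delta_n)}\le\delta_n.
\]
So \eqref{eq:step} also applies with $\delta=\delta_n$, which gives
\eqref{eq:pullback} for $k$. At $k=0$ we obtain
$\Delta_0\le2^{-M_n-1}\le2^{-t-1}$.
\end{proof}

\begin{theorem}[Pointwise conversion]\label{thm:pointwise}
For such $x$ and $A$,
\[
\dim^A(x)=D^A_{\cov}(x,M)=D^A_{\cov}(x,S),\qquad \Dim^A(x)=D^A_{\capa}(x,M).
\]
\end{theorem}

\begin{proof}
Put $\underline D=\sup_\eps\liminf_nk_n(\eps)/M_n$ and
$\overline D=\sup_\eps\limsup_nk_n(\eps)/M_n$. Then
$\underline D=D^A_{\cov}(x,M)$. By \eqref{eq:compare} and \eqref{eq:gsmall},
$\overline D=D^A_{\capa}(x,M)$. Fix $\eta$ and a small $\eps$ as in
Lemma~\ref{lem:comparison}. The error terms below are controlled by
\eqref{eq:gsmall}.

Take $t=(1+\eta)M_n$ in \eqref{eq:forward} and use \eqref{eq:truncate}. This gives
$\overline D\le(1+\eta)\Dim^A(x)$. Take $t=(1-\eta)M_n$ in \eqref{eq:backward} and
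use \eqref{eq:extend}. This gives $(1-\eta)\dim^A(x)\le\underline D$.

Now let $t$ be any large number. Choose $n$ with
$(1+\eta)M_n\le t<(1+\eta)M_{n+1}$. By \eqref{eq:forward},
\[
\frac{k_{n+1}(\eps)}{M_{n+1}}\le(1+\eta)\frac{\kappa(t)}{t}+o(1),
\]
so $\underline D\le(1+\eta)\dim^A(x)$. Next choose $n$ with
$(1-\eta)M_{n-1}<t\le(1-\eta)M_n$. By \eqref{eq:backward} and \eqref{eq:extend},
\[
(1-\eta)\frac{\kappa(t)}{t}\le\frac{k_{n-1}(\eps')}{M_{n-1}}+o(1),
\]
so $(1-\eta)\Dim^A(x)\le\overline D$. Letting $\eta\to0$ yields
$\dim^A(x)=\underline D$ and $\Dim^A(x)=\overline D$.

Finally, $S_n\le M_n$ gives $D^A_{\cov}(x,S)\ge\underline D$. For the reverse
inequality choose $m(n)\le n$ with $S_{m(n)}=M_n$. Then $m(n)\to\infty$, and
\eqref{eq:truncate} gives $k_{m(n)}(\eps)/S_{m(n)}\le k_n(\eps)/M_n+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Choose an oracle in the above cone that attains the minima in \eqref{eq:LLM} and
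in Theorem~\ref{thm:B} for the clocks $S$ and $M$. Take suprema over $x\in Z$ in
Theorem~\ref{thm:pointwise}. The remaining equality
$D_{\pack}(Z,M)=D_{\capa}(Z,M)$ is Lemma~\ref{lem:cap-pack}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
Condition (a) holds, and by Lemma~\ref{lem:defs}(3) the clocks $S$ and $S^\sharp$
give the same dimensions. Under tempered contraction, $M_n(x)/S_nu(x)\to1$ on $Z$.
Theorem~\ref{thm:B} then gives $D_{\capa}(Z,M)=D_{\capa}(Z,S)$.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{sec:sharp}

The metrics in the first example are variants of a symbolic metric in
\cite{Cli11}.

\begin{example}[The growth threshold]
Let $0=t_0<t_1<\cdots$ be integers with $t_k\le2^k$, whose gaps $t_{k+1}-t_k$ are
nondecreasing and unbounded. Let $h$ be the piecewise linear function with
$h(t_k)=k$. It is concave, its slope tends to $0$, and $h(n)\ge\log n-1$. Let
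$Z\subset\{0,1,2\}^{\N}$ consist of the sequences that are nonzero exactly at the
positions $t_k$. Let $T$ be the shift and $X$ the closure of $\bigcup_mT^mZ$. Fix
$\gamma>0$, and let $u(y)=\gamma$ if $y_0\ne0$ and $u(y)=0$ otherwise. For
$\beta>0$ put
\[
d^\beta(y,z)=2^{-S_nu(y)-\beta h(n)},
\]
where $n$ is the length of the longest common prefix of $y\ne z$. Each $d^\beta$ is
an ultrametric inducing the product topology on the compact space $X$.

For $n\ge1$ we have
\[
0\le\log\frac{d^\beta(Ty,Tz)}{d^\beta(y,z)}-u(y)
=\beta\bigl(h(n)-h(n-1)\bigr)\le\frac{\beta h(n)}{n}.
\]
So $T$ is conformal with the same potential $u$ for every $\beta$. A word of length
$n$ in $X$ has at most $h(n)+1$ nonzero symbols. Hence two points within distance
$\delta=2^{-(\gamma+\beta)h(n)-\gamma}$ share at least $n$ symbols, and
$\omega(\delta)\le\beta h(n)/n$. It follows that $g(n)=O(h(n))$.

The nonzero positions of a word of length $n$ are determined by four numbers: the
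first such position, the first gap, the number of gaps equal to it, and the total
number of gaps. So $X$ is covered by $(n+1)^42^{h(n)+1}=2^{O(h(n))}$ cylinders of
diameter at most $2^{-\beta h(n)}$. Thus $X$ is finite-dimensional.

On $Z$ we have $M_n=S_nu\sim\gamma h(n)$, so $\liminf_nM_n/g(n)>0$. Two points of
$Z$ that first differ at position $t_k$ are at distance $2^{-(\gamma+\beta)k}$.
Therefore
\[
\dim_H(Z)=\dim_P(Z)=\frac1{\gamma+\beta}.
\]
This depends on $\beta$, whereas the topological system, the potential and all the
quantities $D_*$ do not. So $M_n/g(n)\to\infty$ cannot be weakened to
$\liminf_nM_n/g(n)>0$.

For $t_k=2^k-1$ we get $\omega(\delta)=O(\delta^{1/(\gamma+\beta)})$ and
$S_nu\sim\gamma\log n$ on $Z$. Thus no fixed polynomial growth of the derivative
suffices for all H\"older conformal maps. If the gaps grow slowly enough, $h$
exceeds any prescribed $o(n)$ function. Thus no fixed sublinear rate can replace
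$n$ in (a).
\end{example}

\begin{example}[Finite-dimensionality]
Let $c_k=k^{-1/2}$, and let $\varrho$ be the standard metric of diameter $1$ and
dimension $1$ on $\{0,1\}^{\N}$. Let $X$ be the union of the levels
$\{0,1\}^{\N}\times\{k\}$, $k\ge1$, placed at mutual distance $2$. Give level $k$
the metric $\min(c_k,2^{c_1+\dots+c_{k-1}}\varrho)$. Put $T(y,k)=(y,k+1)$ and
$u(y,k)=c_k$.

On level $k$, distances up to $c_k/3$ are multiplied by exactly $2^{c_k}$. The
others are multiplied by a factor in $[c_{k+1}/c_k,2^{c_k}]$. Hence
$\omega(\delta)\le6\delta$ for $\delta\le1$, and $g(n)=O(\log n)$. Let $Z$ be level
$1$. There $M_n=S_nu\sim2\sqrt n$, and $\dim_H(Z)=\dim_P(Z)=1$. The diameters of
the levels tend to $0$, so for fixed $\eps$ a bounded number of cells of any order
covers $Z$. Thus $D_{\cov}(Z,M)=D_{\capa}(Z,M)=0$.
\end{example}

In the last two examples $X=\R\times\{0,1,\dots\}\subset\R^2$ and
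$T(y,k)=(f_k(y),k+1)$, where $1/2\le f_k'\le2$ and the $f_k''$ are uniformly
bounded. Such a map is conformal, with $u(y,k)=\log f_k'(y)$ and
$\omega(\delta)=O(\delta)$.

\begin{example}[Suprema over Bowen balls]
Let $\psi$ be smooth and supported in $(0,1)$, with $|\psi'|\le1$, $\psi(1/2)=0$
and $\psi'(1/2)=1$. For $j\ge1$ put
\[
F_j(y)=y+64^{-j}\sum_{p\in2^{-j}\mathbb Z}\psi\bigl(8^j(y-p)\bigr),\qquad
G_j=2^{-j}\mathbb Z+[0,8^{-j}).
\]
Stage $j$ of the sequence $(f_k)$ consists of $3j$ copies of $y\mapsto2y$ followed
by $100^j$ copies of $F_j$. Let $e_j=3(1+\dots+j)$ and
\[
Z=\{y\in[0,1):2^{e_j}y\notin G_j\text{ for all }j\}\times\{0\}.
\]
This set has length at least $1-\sum_j4^{-j}>0$, so $\dim_H(Z)=1$. Along its orbits
each $F_j$ acts as the identity, so $M_n=S_nu\asymp(\log n)^2$ and (b) holds.

The conditions for stages before $j$ involve only the first $e_j$ binary digits of
$y$. Consider a half-open dyadic interval of length $2^{-e_j-j}$ that meets $Z$. It
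is mapped affinely onto an interval $[p,p+2^{-j})$, which $F_j$ preserves. For
large $j$ it therefore lies in one ball $B_n(\cdot,\eps)$, where $n$ is the end of
stage $j$. It also contains a preimage of the fixed point $p+8^{-j}/2$ of $F_j$,
and there $S_nu\ge100^j\log(1+8^{-j})\ge12^j$. These balls cover $Z$ at total cost
at most $2^{e_j+j-s12^j}$, which tends to $0$. Hence $\dim_{\BS}(Z,u)=0$, and $S$
cannot be replaced by $S^\sharp$ in (b).
\end{example}

\begin{example}[Untempered contraction]
Take $f_k(y)=2^{\pm1}y$ and $Z=[0,1]\times\{0\}$. Choose the signs so that, on $Z$,
the sum $S_nu$ rises to $4^j$ and then falls to $4^j/2$, for $j=1,2,\dots$ in turn.
Then $u$ is bounded and $\underline u>0$ on $Z$. In any countable decomposition of
$Z$ some piece has positive outer length. Covering it takes at least $c\,2^{M_n}$
balls $B_n(\cdot,1/2)$, for some $c>0$, each of cost $2^{-sS_nu}$. At the end of
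each fall $M_n=2S_nu$. Hence $\Dim_{\BS}(Z,u)\ge2$, although $\dim_P(Z)=1$.
\end{example}

\appendix
\section{Agreement with the earlier definitions}\label{app}

\begin{lemma}\label{lem:defs}
\begin{enumerate}
\item[(1)] $D_{\cov}(Z,S^\sharp)$ and $D_{\capa}(Z,S^\sharp)$ are unchanged if cells
are replaced by balls $B_n(y,\eps)$, $y\in X$, of cost $2^{-su(y,n,\eps)}$, as in
\cite{Din}.
\item[(2)] If $\liminf_nS_nu/\log n>0$ on $Z$, then $D_{\pack}(Z,S^\sharp)$ is
unchanged if the packing measure is required to vanish, as in \cite{Din}, instead
of being $\sigma$-finite.
\item[(3)] If $u$ is uniformly continuous and $\underline u>0$ on $Z$, then
$D_*(Z,S^\sharp)=D_*(Z,S)$.
\item[(4)] Let $T$ be continuous, $\varphi$ uniformly continuous,
$\varphi_n=S_n\varphi$ and $h(n)=n$. Then $P_{\cov}$ and $P_{\capa}$ are the lower
and upper pressures of \cite{Din}. On an upper cone, the same is true of the
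pointwise pressures.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ball $B_n(y,\eps)$ is a cell at scale $2\eps$, and each of its points $x$
has $u(x,n,2\eps)\ge u(y,n,\eps)$. Conversely, a cell at scale $\eps$ containing
$y$ lies in $B_n(y,2\eps)$, and $u(y,n,2\eps)\ge u(y,n,\eps)$. Each replacement
doubles the scale and does not increase the cost.

(2) The set $Z$ is a countable union of sets on which $S_nu\to\infty$ uniformly. On
such a set, packing sums that are bounded at exponent $s$ tend to $0$ at every
exponent $s'>s$ as the least order tends to infinity. Conversely, a set of zero
packing measure is $\pack$-small.

(3) We have $S_nu(x)\le u(x,n,\eps)\le S_nu(x)+n\Var(u,\eps)$. So the two clocks
give the same pointwise dimensions on $Z$, and Theorem~\ref{thm:B} applies.

(4) The pressures of \cite{Din} use balls of cost $2^{-sn+\sup S_n\varphi}$. The
replacements in (1) increase such costs by a factor of at most
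$2^{n\Var(\varphi,2\eps)}$, which has no effect as $\eps\to0$. The pointwise
pressures of \cite{Din} are the lower and upper limits of
$\frac1n\min_{x_i\in B_n(x,\eps)}(K^A(i)+S_n\varphi(x_i))$, followed by $\eps\to0$.
Replacing $S_n\varphi(x_i)$ by $S_n\varphi(x)$ changes this expression by at most
$\Var(\varphi,\eps)$. An ideal point of $B_n(x,\eps)$, together with $n$, determines
a word of $W_n(x,2\eps)$. A word of $W_n(x,\eps)$ determines an ideal point of
$B_n(x,2\eps)$, because the set of points it $\eps$-tracks is open. By
Section~\ref{sec:oracles} and \eqref{eq:compare}, the complexities therefore agree
up to a change of scale and an error $O(\log n)$.
\end{proof}

\end{document}
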